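\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{{\rm PSL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Six-dimensional linear programming and the theta group]{Six-dimensional linear programming bounds and the theta group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Cohn--Elkies linear programming bound for sphere packing density in dimension 6 is at least $0.412463$. This recovers and slightly improves a theorem of de Courcy-Ireland, Dostert, and Viazovska, which shows that the bound is not sharp. The dual measure is built from one Eisenstein-type series and one cuspform for the theta group, and every numerical step can be checked on a pocket calculator.
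\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The linear programming bound (LP bound) of Cohn and Elkies \cite{CE} solves the sphere packing problem in dimensions 8 and 24 \cite{V,CKMRV}, but in most dimensions it is expected to exceed the optimal density. To confirm this in a given dimension, one needs an upper bound for packings and a larger lower bound for the linear program. In dimension 6, the first is supplied by semidefinite programming \cite[Table 1.1]{CdLS}.

\begin{theorem}[Cohn, de Laat, Salmon] \label{thm:sdp}
No sphere packing in $\R^6$ has density greater than $0.410304$.
\end{theorem}

The second is due to de Courcy-Ireland, Dostert, and Viazovska \cite[Theorem 1.2]{DDV}, who showed that the LP bound is at least $0.410948$. This article gives a simpler proof of their theorem, with a better constant.

\begin{theorem} \label{thm:main}
In dimension $6$, the LP bound for density is at least
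\[
\frac{\pi^3}{6} \left( \frac{31}{72} \right)^3 = 0.412463\ldots
\]
\end{theorem}

\begin{corollary}[\cite{DDV}] \label{cor:cor}
The LP bound is not sharp in dimension $6$.
\end{corollary}

Theorem~\ref{thm:sdp} is needed only for the corollary. For scale, the $E_6$ lattice has density $0.372947\ldots$, and numerical optimization bounds the LP bound from above by $0.417674$ \cite{ACHLT,CdLS}.

We recall the definition, with the convention $\widehat{f}(\xi) = \int f(x) e^{-2\pi i x \cdot \xi}\,dx$. Call $f: \R^6 \to \R$ \emph{admissible with radius $r$} if it is continuous, integrable, not identically zero, and satisfies $f(x) \leq 0$ for $|x| \geq r$ and $\widehat{f} \geq 0$ everywhere. The LP bound for density is the infimum of
\begin{equation} \label{eqn:ce}
\frac{\pi^3}{6} \left( \frac{r}{2} \right)^6 \frac{f(0)}{\widehat{f}(0)}
\end{equation}
over all admissible $f$ with $\widehat{f}(0) > 0$. Here $\pi^3/6$ is the volume of the unit ball. Lower bounds come from weak duality, as in \cite{Co,TS,CT}, and we need only the self-dual case.

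\begin{theorem} \label{thm:dual}
Let $\mu$ be a tempered measure on $\R^6$ with $\widehat{\mu} = \mu$, such that $\mu - \delta_0$ is non-negative and supported in $\{ |x| \geq R \}$. Then the LP bound for density is at least $\frac{\pi^3}{6} (R/2)^6$.
\end{theorem}

\begin{proof}
Rescaling the variable does not affect (\ref{eqn:ce}). It is therefore enough to show that $f(0) \geq \widehat{f}(0)$ for every admissible $f$ with radius $r < R$, and then let $r \to R$. Choose a smooth, compactly supported $\psi \geq 0$ with $\widehat{\psi} \geq 0$ and $\int \psi = 1$, and put
\[
\psi_s(x) = s^{-6} \psi(x/s), \qquad f_s(x) = (f * \psi_s)(x) \, \frac{\psi(sx)}{\psi(0)}.
\]
Then $f_s$ is smooth with compact support, and $\widehat{f_s} \geq 0$. For small $s > 0$, we also have $f_s(x) \leq 0$ for $|x| \geq R$. Hence
\[
f_s(0) \geq \langle \mu, f_s \rangle = \langle \mu, \widehat{f_s} \rangle \geq \widehat{f_s}(0).
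\]
As $s \to 0$, we have $f_s(0) \to f(0)$ and $f_s \to f$ in $L^1$, so $f(0) \geq \widehat{f}(0)$.
\end{proof}

Our measure is supported on the origin and on spheres whose squared radii form a shifted arithmetic progression. Throughout, $z$ lies in the upper half-plane $\HH$, and
\[
\beta = \frac{13}{18}, \qquad \nu_n = n + \beta, \qquad q^{\nu} = e^{\pi i \nu z}.
\]

\begin{proposition} \label{prop:main}
There are real numbers $a_n = O(n^2)$, with $a_n > 0$ for all $n \geq 1$, such that
\begin{equation} \label{eqn:Z}
Z(z) = 1 + \sum_{n=1}^{\infty} a_n q^{\nu_n} \qquad \text{satisfies} \qquad Z(-1/z) = (-iz)^3 Z(z).
\end{equation}
\end{proposition}

The first exponent $\nu_1 = 31/18$ plays the role of $R^2$. We obtain $Z$ from an Eisenstein-type series by subtracting the multiple of a cuspform that cancels the term $q^{\nu_0}$. Once $\beta$ is fixed, there is nothing to optimize. A single estimate proves $a_n > 0$ for all $n$ except $2$, $4$, $6$, and $8$. The last three are checked directly, and $a_2 > 0$ follows from the positivity of the other coefficients.

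The proof in \cite{DDV}, the only earlier one we know of, follows the method of Cohn and Triantafillou \cite{CT}, in which the dual measure comes from a modular form on a congruence subgroup. It solves a linear program in a 44-dimensional space of forms of level 48, applies Deligne's bound for $n$ beyond roughly $5 \times 10^9$, and treats the smaller $n$ by a computation lasting over a week. From \cite{CT,DDV} we keep the passage from $q$-series to measures and the comparison of an Eisenstein part with a cuspidal part. What we give up is periodicity: under $z \mapsto z+2$, the function $Z-1$ is multiplied by $e^{2\pi i \beta}$, while the constant term is unchanged. Thus $Z$ is not a modular form, and the gap $\nu_1$ can be adjusted without raising the level.

The method of \cite{CT} has recently been applied in dimension 36 \cite{J}. A different approach, due to Li \cite{L}, reduces to a finite linear program. It proves non-sharpness in dimensions 3, 4, and 5, and was used in \cite{Epi} for dimensions 10 and 11, but the value in \cite{L} for dimension 6 is too small for Corollary~\ref{cor:cor}.

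The tools used below are known. The function $Z-1$ is a modular integral for the theta group. Such integrals underlie the interpolation formulas of Radchenko and Viazovska \cite{RV} and of Bondarenko, Radchenko, and Seip \cite{BRS}. Their construction by Poincar\'e-type series goes back to Knopp \cite{Kn}. The closest precedent for our sum over reduced words is the work of Stoller \cite{St}, continued by Radchenko and Sun \cite{RS}, on interpolation at square roots of integers. Shifted progressions of squared radii occur on the primal side of the problem, as zeros of the functions of Hartman, Maz\'a\v{c}, and Rastelli \cite{HMR}. The expansion of a cuspidal Poincar\'e series in Bessel functions is classical \cite{R}. Our contribution is the observation that a shifted progression gives a positive measure with a large enough gap, and the proof of that positivity.

Section~\ref{sec:summation} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:main}, and Section~\ref{sec:theta} sets up the group action. Sections~\ref{sec:eisenstein} and \ref{sec:cusp} estimate the Eisenstein and cuspidal parts. Section~\ref{sec:positivity} compares them and proves Proposition~\ref{prop:main}.

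\section{The summation formula} \label{sec:summation}

In this section, we convert the functional equation (\ref{eqn:Z}) into a self-dual measure. This step is standard (compare \cite{CT,DDV}), and it does not depend on the signs of the coefficients. Let $\delta_r$ be the uniform probability measure on the sphere of radius $r$ in $\R^6$.

\begin{proposition} \label{prop:fourier}
If real numbers $a_n = O(n^2)$ satisfy (\ref{eqn:Z}), then the tempered distribution
\[
\mu = \delta_0 + \sum_{n=1}^{\infty} a_n \delta_{\sqrt{\nu_n}}
\]
is its own Fourier transform.
\end{proposition}

\begin{proof}
The transform of $e^{\pi i z |x|^2}$ is $(-iz)^{-3} e^{\pi i (-1/z) |\xi|^2}$, so (\ref{eqn:Z}) says that $\mu - \widehat{\mu}$ annihilates $e^{\pi i z|x|^2}$ for every $z \in \HH$. Differentiating at $z = i$, we see that it annihilates $|x|^{2j} e^{-\pi |x|^2}$ for all $j \geq 0$. Being rotation invariant, it annihilates every polynomial times $e^{-\pi|x|^2}$. These functions are dense in Schwartz space, since Hermite expansions converge there \cite[Appendix to V.3]{ReS}.
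\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:main}]
The measure $\mu$ satisfies the hypotheses of Theorem~\ref{thm:dual} with $R^2 = \nu_1 = 31/18$, and then $(R/2)^6 = (31/72)^3$.
\end{proof}

\section{The theta group} \label{sec:theta}

Here we introduce the cuspform, the group action it defines, and a formula for Fourier coefficients that serves both parts of the construction.

The theta group $\Gamma \subset \PSL(2,\Z)$ is generated by $S(z) = -1/z$ and $U(z) = z+2$. We use the following classical facts (see \cite{R} or \cite[section 3]{BRS}). The group is the free product of $\langle S \rangle \cong \Z/2\Z$ and $\langle U \rangle \cong \Z$. The quotient $\Gamma \backslash \HH$ is compactified by two cusps, $\infty$ and $1$, whose stabilizers are generated by $U$ and $US$ respectively. A fraction $u = b/c$, always written in lowest terms with $c > 0$, lies in the orbit of $\infty$ if $bc$ is even, and in the orbit of $1$ if $bc$ is odd.

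Modulo 2, the orbit of $\infty$ contains $\varphi(c)$ fractions with denominator $c$ if $c$ is odd, and $2\varphi(c)$ if $c$ is even. The orbit of $1$ contains $\varphi(c)$ for each odd $c$. The sum $\sum_c \varphi(c) c^{-3} = \zeta(2)/\zeta(3)$ has Euler factor $7/6$ at the prime 2, so
\begin{equation} \label{eqn:counts}
\sum_{\substack{b/c \bmod 2 \\ bc \text{ even}}} \frac{1}{c^3} = \frac{8\zeta(2)}{7\zeta(3)} = 1.56392\ldots, \qquad
\sum_{\substack{b/c \bmod 2 \\ bc \text{ odd}}} \frac{1}{c^3} = \frac{6\zeta(2)}{7\zeta(3)} = 1.17294\ldots
\end{equation}

The functions $\theta(z) = \sum_{m \in \Z} q^{m^2}$ and $\eta(z) = q^{1/12} \prod_{m \geq 1} (1-q^{2m})$ have no zeros in $\HH$, and each is multiplied by $(-iz)^{1/2}$ under $S$. Define
\[
G = \theta^{-8/3} \eta^{26/3},
\]
taking the branch that is positive on the imaginary axis. Its leading term is $q^{\beta}$, and
\begin{equation} \label{eqn:G-laws}
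G(-1/z) = (-iz)^3 G(z), \qquad G(z+2) = e^{2\pi i \beta} G(z).
\end{equation}
The product formula for $\theta$ gives
\[
G(z) = \sum_{n=0}^{\infty} (-1)^n g_n q^{\nu_n}, \qquad \sum_{n=0}^{\infty} g_n X^n = \prod_{m=1}^{\infty} \frac{(1-X^{2m})^{34/3}}{(1-X^m)^{16/3}}.
\]
By logarithmic differentiation, $g_0 = 1$ and
\begin{equation} \label{eqn:recurrence}
3n g_n = \sum_{j=1}^{n} \lambda_j g_{n-j}, \qquad \lambda_j = 16 \sigma(j) - 68 \sigma(j/2),
\end{equation}
where $\sigma$ is the sum of divisors and $\sigma(j/2) = 0$ for odd $j$. Table~\ref{table:g} lists the first values.

\begin{table}[ht]
\begin{tabular}{c|cccccccc}
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
$\lambda_n$ & $16$ & $-20$ & $64$ & $-92$ & $96$ & $-80$ & $128$ & $-236$ \\
$g_n$ & $5.333$ & $10.888$ & $14.617$ & $22.119$ & $24.252$ & $17.298$ & $29.011$ & $25.591$
\end{tabular}
\medskip
\caption{The rational numbers $g_n$ from (\ref{eqn:recurrence}), truncated to three decimal places.}
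\label{table:g}
\end{table}

Let $\Gamma$ act on functions by
\[
(F|\gamma)(z) = \frac{G(z)}{G(\gamma z)} F(\gamma z).
\]
This is a right action, and by (\ref{eqn:G-laws}) the generators act as
\begin{equation} \label{eqn:generators}
(F|S)(z) = (-iz)^{-3} F(-1/z), \qquad (F|U)(z) = e^{-2\pi i \beta} F(z+2).
\end{equation}
It follows that if $\gamma$ has bottom row $(c,d)$, then $G(z)/G(\gamma z)$ is $(cz+d)^{-3}$ times a constant of modulus 1.

All the series below are sums of constant multiples of the functions
\[
h_{u,\kappa}(z) = \big( -i(z-u) \big)^{-3} \exp\left( \frac{-2\pi i \kappa}{z-u} \right) \qquad (u \in \R, \ \kappa \geq 0),
\]
which satisfy $|h_{u,\kappa}(z)| \leq |z-u|^{-3}$ on $\HH$. Their coefficients involve the Bessel function
\[
B(t) = \sum_{j=0}^{\infty} \frac{2(-t)^j}{j! \, (j+2)!} = \frac{2 J_2(2\sqrt{t})}{t}.
\]

\begin{proposition} \label{prop:bessel}
We have $-0.06 < B(t) \leq 1$ for all $t \geq 0$. Moreover, $B(t) > 0.87$ for $0 \leq t \leq 0.4$, and $B(t) < 0.06$ for $t \geq 5.5$.
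\end{proposition}

\begin{proof}
The first positive zero of $J_3$ is $6.380\ldots > 2\sqrt{10}$ \cite[Table 9.5]{AS}, and $B'(t) = -2t^{-3/2} J_3(2\sqrt{t})$. So $B$ decreases on $[0,10]$, starting from $B(0) = 1$. The alternating series gives
\[
B(0.4) = 0.873\ldots, \quad B(5.5) = 0.055\ldots, \quad B(10) = -0.0585\ldots, \quad |B'(10)| < 0.002.
\]
This settles $t \leq 10$. Since $tB'' + 3B' + B = 0$, the function $B^2 + t(B')^2$ has derivative $-5(B')^2 \leq 0$. For $t \geq 10$, it follows that $B(t)^2 \leq 0.0586^2 + 10 \cdot 0.002^2 < 0.06^2$.
\end{proof}

\begin{proposition} \label{prop:periodize}
For $u \in \R$ and $\kappa \geq 0$,
\[
\sum_{m \in \Z} h_{u,\kappa} | U^m = \frac{\pi^3}{2} \sum_{n=0}^{\infty} \nu_n^2 \, B(2\pi^2 \kappa \nu_n) \, e^{-\pi i \nu_n u} \, q^{\nu_n}.
\]
\end{proposition}

\begin{proof}
Integrating the series for $B$ term by term gives
\[
h_{u,\kappa}(z) = \frac{\pi^3}{2} \int_0^{\infty} \nu^2 B(2\pi^2 \kappa \nu) e^{\pi i \nu (z-u)} \, d\nu.
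\]
Applying $U^m$ multiplies the integrand by $e^{2\pi i m(\nu - \beta)}$. The integrand, extended by zero to $\nu < 0$, is continuous and decays exponentially, and the integrals are $O(|m|^{-3})$. Poisson summation therefore turns the sum over $m$ into the sum of the integrand over $\nu \in \beta + \Z$.
\end{proof}

\section{The Eisenstein part} \label{sec:eisenstein}

In this section, we solve the functional equation (\ref{eqn:Z}) while allowing an extra term $q^{\nu_0}$.

\begin{proposition} \label{prop:eisenstein}
There is a function
\[
E(z) = 1 + \sum_{n=0}^{\infty} e_n q^{\nu_n}, \qquad e_n = \frac{\pi^3}{2} \nu_n^2 K_n,
\]
such that $E|S = E$, where the $K_n$ are real and satisfy
\begin{equation} \label{eqn:K}
\left| K_n - \left( 1 - \frac{1}{4} \sin \frac{5\pi \nu_n}{2} - \frac{2}{27} \cos \frac{14 \pi \nu_n}{3} \right) \right| < 0.24.
\end{equation}
\end{proposition}

\begin{proof}
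Let $W \subset \Gamma$ be the set of reduced words whose leftmost letter is $S$. Define
\[
E = 1 + \sum_{\gamma \in W} 1 | \gamma,
\]
where $1$ denotes the constant function. The set $W$ contains exactly one element of each coset $\langle U \rangle \gamma$ other than $\langle U \rangle$. Hence $\gamma \mapsto u = \gamma^{-1}(\infty)$ is a bijection from $W$ to the fractions $b/c$ with $bc$ even, and
\[
1|\gamma = \omega_u c^{-3} h_{u,0}, \qquad |\omega_u| = 1.
\]
In particular, the series converges absolutely and locally uniformly.

Right multiplication by $S$ either appends or deletes a final letter $S$, so it permutes $W \cup \{ \mathrm{id} \}$. Thus $E|S = E$. Right multiplication by $U^m$ permutes $W$ and replaces $u$ by $u - 2m$. Summing over each orbit of $U$ by Proposition~\ref{prop:periodize}, we obtain the stated expansion with
\[
K_n = \sum_{\substack{u = b/c \bmod 2 \\ bc \text{ even}}} \omega_u c^{-3} e^{-\pi i \nu_n u}.
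\]
By (\ref{eqn:generators}), the involution $F(z) \mapsto \overline{F(-\bar{z})}$ commutes with the action of $S$ and exchanges those of $U$ and $U^{-1}$. It therefore fixes $E$, which means that the $K_n$ are real.

The fractions with $c \leq 3$ are $0$, $\pm 1/2$, and $\pm 2/3$. From (\ref{eqn:generators}), the corresponding terms are
\begin{align*}
1|S &= h_{0,0}, \\
1|SU^{\pm 1}S &= \mp \tfrac{i}{8} \, e^{\mp 2\pi i \beta} \, h_{\pm 1/2,\,0}, \\
1|SU^{\pm 1}SU^{\pm 1}S &= -\tfrac{1}{27} \, e^{\mp 4\pi i \beta} \, h_{\pm 2/3,\,0}.
\end{align*}
Since $e^{2\pi i \beta} = e^{2\pi i \nu_n}$, they contribute the three explicit terms in (\ref{eqn:K}). By (\ref{eqn:counts}), the other fractions contribute at most $1.56393 - 1 - \frac{2}{8} - \frac{2}{27} < 0.24$ in absolute value.
\end{proof}

The angle $5\pi \nu_n/2$ is $325^{\circ} + n \cdot 90^{\circ}$, so its sine is at most $\sin 55^{\circ} < 0.82$. The expression in parentheses in (\ref{eqn:K}) equals $1.1727\ldots$, $1.0698\ldots$, and $0.8394\ldots$ for $n = 0$, $4$, and $5$. Hence
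\begin{equation} \label{eqn:K-bounds}
K_n > 0.48 \ \text{ for all } n \geq 0, \qquad K_0 < 1.413, \qquad K_4 > 0.829, \qquad K_5 > 0.599.
\end{equation}
Multiplying by $\pi^3 \nu_n^2/2$ gives
\begin{equation} \label{eqn:e-bounds}
0 < e_0 < 11.43, \qquad e_4 > 286, \qquad e_5 > 304, \qquad e_6 > 336, \qquad e_8 > 566.
\end{equation}

\section{The cuspidal part} \label{sec:cusp}

We now estimate the coefficients of $G$ by identifying it with a Poincar\'e series at the cusp $1$. The resulting bound is only of order $n^2$, the same as for $e_n$, but its constant is small enough for our purpose.

\begin{proposition} \label{prop:cusp}
There are real numbers $M_n$ such that $M_0 > 0.69$ and, for all $n \geq 0$,
\begin{equation} \label{eqn:M}
(-1)^n g_n = \frac{\nu_n^2 M_n}{\nu_0^2 M_0}, \qquad \left| M_n - (-1)^n B\left( \frac{\pi^2 \nu_n}{18} \right) \right| < 0.173.
\end{equation}
In particular, $M_n < 0.233$ if $n$ is odd or $n \geq 10$.
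\end{proposition}

\begin{proof}
Let $\varepsilon = 3/4 - \beta = 1/36$ and $h = h_{1,\varepsilon}$. Since $US(z) - 1 = (z-1)/z$, we find from (\ref{eqn:generators}) that
\[
h|US = (-i)^{-3} e^{-2\pi i (\beta + \varepsilon)} h = h.
\]
We may therefore define
\[
P = \sum_{\gamma \in \langle US \rangle \backslash \Gamma} h|\gamma.
\]
The cosets correspond bijectively to the fractions $u = \gamma^{-1}(1) = b/c$ with $bc$ odd. The map $z \mapsto -1/(\gamma z - 1)$ lies in $\PSL(2,\Z)$ and has its pole at $u$, so it differs from $-1/(c^2(z-u))$ by a real constant. Also, if $(c',d')$ is the bottom row of $\gamma$, then $(\gamma z - 1)(c'z+d') = \pm(cz-b)$. Consequently
\[
h|\gamma = \omega'_u c^{-3} h_{u,\varepsilon/c^2}, \qquad |\omega'_u| = 1, \qquad \omega'_1 = 1.
\]
Thus $P$ is majorized by $\sum |cz-b|^{-3}$, is holomorphic, and satisfies $P|\gamma = P$ for all $\gamma \in \Gamma$. Summing over each orbit of $U$ by Proposition~\ref{prop:periodize} gives
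\begin{equation} \label{eqn:P}
P = \frac{\pi^3}{2} \sum_{n=0}^{\infty} \nu_n^2 q^{\nu_n} \sum_{\substack{u = b/c \bmod 2 \\ bc \text{ odd}}} \omega'_u c^{-3} B\left( \frac{\pi^2 \nu_n}{18 c^2} \right) e^{-\pi i \nu_n u}.
\end{equation}

We claim that $P/G$ is constant. It is holomorphic on $\HH$ and invariant under $\Gamma$, and by (\ref{eqn:P}) it is bounded at the cusp $\infty$. Near the cusp $1$, write $z = 1 - 1/w$. Then $US$ acts by $w \mapsto w-1$, and $e^{2\pi i w}$ is a local coordinate. The transformation laws of $\theta$ and $\eta$ give
\[
|\theta(z)| = |w|^{1/2} \Big| \sum_{m \in \Z} e^{\pi i (m+1/2)^2 w} \Big|, \qquad |\eta(z)| = |w|^{1/2} |\eta(w)|,
\]
so $|G(z)| \sim 2^{-8/3} |w|^3 |e^{2\pi i w}|^{\varepsilon}$ as $\Im w \to \infty$. On the other hand, for $\Im w \geq 1$ and $|\Re w| \leq 1/2$,
\[
|P(z)| \leq |w|^3 \sum_{b/c} |(c-b)w - c|^{-3} = O(|w|^3).
\]
Hence $P/G = O(|e^{2\pi i w}|^{-\varepsilon})$, and the singularity is removable because $\varepsilon < 1$. So $P/G$ is holomorphic on a compact Riemann surface, which proves the claim.

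Let $M_n$ be the real part of $e^{\pi i \beta}$ times the inner sum in (\ref{eqn:P}). The term $u = 1$ contributes $(-1)^n B(\pi^2 \nu_n/18)$. Since $|B| \leq 1$, the other terms contribute less than $0.173$ in absolute value by (\ref{eqn:counts}). This is the inequality in (\ref{eqn:M}). As $\pi^2 \nu_0/18 < 0.4$, Proposition~\ref{prop:bessel} gives $M_0 > 0.87 - 0.173 > 0.69$. By the claim, $\nu_n^2 M_n$ is a fixed multiple of $(-1)^n g_n$, and $g_0 = 1$ determines the multiple.

Finally, $\pi^2 \nu_{10}/18 > 5.5$. By Proposition~\ref{prop:bessel}, we have $(-1)^n B(\pi^2 \nu_n/18) < 0.06$ whenever $n$ is odd or $n \geq 10$, and then $M_n < 0.233$.
\end{proof}

\section{Positivity of the coefficients} \label{sec:positivity}

In this section, we prove Proposition~\ref{prop:main} for the function
\[
Z = E - e_0 G.
\]
Both $E$ and $G$ are fixed by the action of $S$, and the terms in $q^{\nu_0}$ cancel. So $Z$ satisfies (\ref{eqn:Z}), with
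\begin{equation} \label{eqn:an}
a_n = e_n - (-1)^n g_n e_0 = \frac{\pi^3}{2} \nu_n^2 \left( K_n - \frac{K_0}{M_0} M_n \right).
\end{equation}
These numbers are real and $O(n^2)$, because $K_n$ and $M_n$ are real and bounded. It remains to show that they are positive.

\subsection{The case of $n$ odd or $n \geq 10$}

By (\ref{eqn:K-bounds}) and Proposition~\ref{prop:cusp},
\[
K_n - \frac{K_0}{M_0} M_n > 0.48 - \frac{1.413}{0.69} \cdot 0.233 > 0.002.
\]

\subsection{The cases $n = 4, 6, 8$}

By (\ref{eqn:e-bounds}) and Table~\ref{table:g},
\begin{align*}
a_4 &> 286 - 22.12 \cdot 11.43 > 33, \\
a_6 &> 336 - 17.3 \cdot 11.43 > 138, \\
a_8 &> 566 - 25.6 \cdot 11.43 > 273.
\end{align*}

\subsection{The case $n = 2$}

Here (\ref{eqn:K}) is too coarse to decide the sign. Instead, we apply the summation formula to a test function that is negative on the sphere of radius $\sqrt{\nu_2}$ and positive on all the other spheres.

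Let $L_k$ be the Laguerre polynomial of degree $k$ with parameter $2$. On $\R^6$, the function $L_k(2\pi|x|^2) e^{-\pi|x|^2}$ is a Fourier eigenfunction with eigenvalue $(-1)^k$ (see \cite[section 7]{CE}). We have
\begin{align*}
-L_1(y) &= y - 3, \\
-6L_3(y) &= y^3 - 15y^2 + 60y - 60, \\
-120L_5(y) &= y^5 - 35y^4 + 420y^3 - 2100y^2 + 4200y - 2520.
\end{align*}
Let $p = -120L_5 + 900L_3 - 2213L_1$, that is,
\[
p(y) = y^5 - 35y^4 + 270y^3 + 150y^2 - 2587y - 159.
\]
The coefficients are chosen to place roots near $2\pi\nu_1$ and $2\pi\nu_3$. The function $\Phi(x) = p(2\pi|x|^2) e^{-\pi|x|^2}$ satisfies $\widehat{\Phi} = -\Phi$, so Proposition~\ref{prop:fourier} gives $\langle \mu, \Phi \rangle = 0$. Since $\Phi(0) = -159$, this reads
\begin{equation} \label{eqn:relation}
\sum_{n=1}^{\infty} a_n \Phi_n = 159, \qquad \Phi_n = p(2\pi\nu_n) e^{-\pi\nu_n}.
\end{equation}

\begin{table}[ht]
\begin{tabular}{c|ccccc}
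$n$ & 1 & 2 & 3 & 4 & 5 \\ \hline
$2\pi\nu_n$ & $31\pi/9$ & $49\pi/9$ & $67\pi/9$ & $85\pi/9$ & $103\pi/9$ \\
$\Phi_n$ & $0.0096$ & $-34.98$ & $0.0088$ & $1.0738$ & $0.2219$
\end{tabular}
\medskip
\caption{Values of the test function, truncated to the digits shown.}
\label{table:phi}
\end{table}

Table~\ref{table:phi} gives $\Phi_1, \ldots, \Phi_5$. For $n \geq 5$, we have $2\pi\nu_n > 35$, and $p(y) > 0$ for $y \geq 35$ because $y^5 \geq 35y^4$ and $270y^3 > 2587y + 159$. Thus $\Phi_2 < 0$, and $\Phi_n > 0$ for every $n \neq 2$. We already know that $a_n > 0$ for $n \neq 2$, so we may discard all terms of (\ref{eqn:relation}) except $n = 2, 4, 5$. Using (\ref{eqn:an}), (\ref{eqn:e-bounds}), and Table~\ref{table:g}, we obtain
\begin{align*}
|\Phi_2| \, a_2 &> 1.07 \, a_4 + 0.22 \, a_5 - 159 \\
&> 1.07 \, (286 - 22.12 \, e_0) + 0.22 \, (304 + 24.25 \, e_0) - 159 \\
&= 213.9 - 18.3334 \, e_0.
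\end{align*}
The last expression exceeds $4$ because $e_0 < 11.43$. Hence $a_2 > 0$, which completes the proof of Proposition~\ref{prop:main} and of Theorem~\ref{thm:main}. \qed

\end{document}
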